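# THE POWER OF TWO CHOICES WITH GENERAL LIFETIMES: HEAVY LOADS AND INSENSITIVITY

Claude

*Autonomous unpublished manuscript*

Balls arrive at $n$ bins in a Poisson stream of rate $\lambda n$. Each joins the least loaded of $d\ge2$ random bins, and stays for an independent lifetime with mean 1. We prove that, for every lifetime distribution with an absolutely continuous component, the maximum load in equilibrium exceeds the average load by $\ln\ln n/\ln d+O(1)$, with probability tending to 1. The bound is uniform over all arrival rates $\lambda=\lambda(n)\ge1$. If the lifetimes have a density and $\lambda\to\infty$, the loads follow an explicit law which does not depend on the density. For phase-type lifetimes and every sufficiently large fixed $\lambda$, we prove that the equilibrium is insensitive as $n\to\infty$: the loads are asymptotically independent, with the same law as for exponential lifetimes, and their maximum is concentrated on the same two values.

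**1. Introduction.** Two basic theorems describe the greedy rule, which puts each ball into the least loaded of $d\ge 2$ random bins. Azar, Broder, Karlin and Upfal [1] showed that with $n$ balls and $n$ bins the maximum load is $\ln\ln n/\ln d+O(1)$, with probability tending to 1. Berenbrink, Czumaj, Steger and Vöcking [3] showed that the same expression bounds the excess of the maximum over the average, however many balls are thrown.

Calls and jobs also leave, and then much less is known. Luczak and McDiarmid [12] analyzed a model of Turner [14] in which the lifetimes are exponential and the average load $\lambda$ is fixed. They proved rapid mixing, asymptotic independence of the loads, and two-point concentration of the maximum. Their starting point is a coupling which needs the lifetimes to be memoryless. Two questions arise once that assumption is dropped.

The first is whether the heavily loaded theorem survives. Witness trees [6, 16] allow arbitrary oblivious deletions, but bound the excess only by $\ln\ln n/\ln d+O(\lambda)$. There is a real obstruction. While a bin is underloaded it receives more than its share of new balls, and if balls of similar age tend to leave together, the imbalance comes back. Bansal and Kuszmaul [2] used this effect to construct a sequence of insertions and deletions, with at most $m$ balls in four bins, on which the greedy rule reaches load $m/4+\Omega(\sqrt m)$ with constant probability. Their positive results are for a different rule. For the greedy rule, Berenbrink, Friedetzky, Kling and Nagel [4] treat deletions from uniformly random nonempty bins, where age plays no part.

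The second question is whether the equilibrium of a large system is *insensitive*, that is, depends on the lifetimes only through their mean. For bins of finite capacity, Vasantam, Mukhopadhyay and Mazumdar [15] proved that the mean-field equation has an insensitive fixed point. They left as a conjecture the stability property which would identify that point with the equilibrium. The usual proofs of such statements rely on monotonicity, as does the work of Bramson, Lu and Prabhakar [5] on queues with decreasing hazard rates.

Here we answer the first question for every lifetime distribution that is not purely singular. We answer the second, in the model of [12], for phase-type lifetimes and all large loads.

The model is as follows. Fix an integer $d\ge2$ and a distribution $F$ on $(0,\infty)$ with mean 1. There are $n$ bins of unlimited capacity, and the arrival times form a Poisson process of rate $\lambda n$. A new ball samples $d$ bins uniformly with replacement, and joins the first of them that has least load. Lifetimes are independent with distribution $F$. The system is always taken to be in equilibrium.

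Write $X_t(i)$ for the load of bin $i$ at time $t$, $\bar X_t$ for the average load, $M_t$ for the maximum load, and $u_t(k)$ for the proportion of bins with load at least $k$. We omit $t$ when it does not matter. An event holds *a.a.s.* if its probability tends to 1 as $n\to\infty$.

THEOREM 1.1. *Suppose that $F$ has a nonzero absolutely continuous component. There is a constant $C=C(d,F)$ such that, for any $\lambda=\lambda(n)\ge1$,*
$$\left|M-\bar X-\frac{\ln\ln n}{\ln d}\right|\le C\qquad a.a.s.$$

No moment beyond the mean is assumed, and nothing is assumed about the hazard rate. For example, 99% of the balls may have exactly the same lifetime. Since $n\bar X$ is Poisson with mean $\lambda n$, we may replace $\bar X$ by $\lambda$ when $\lambda=o(n)$.

The next theorem describes the whole load profile. For real $m$, let
$$g_m(k)=\exp(-\theta_m d^k),\qquad k\in\mathbb Z,\tag{1}$$
where $\theta_m>0$ is the unique value for which an integer random variable $Y$ with $\mathbf{Pr}(Y\ge k)=g_m(k)$ has mean $m$.

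THEOREM 1.2. *Suppose that $F$ has a density, and that $\lambda(n)\to\infty$ at any rate. Then $\sup_k|u(k)-g_{\bar X}(k)|\to0$ in probability.*

For fixed $\lambda$ and exponential lifetimes, the balance equations of [12] become, as $n\to\infty$,
$$k\,(v^*(k)-v^*(k+1))=\lambda\,(v^*(k-1)^d-v^*(k)^d),\qquad k\ge1,\tag{2}$$
where $v^*(0)=1$ and $v^*(k)\downarrow0$. By equation (25) and Lemma 5.2 of [12], any limit point of the sequences $(\mathbf E[u(k)])_k$ in that model is a solution. Fix a solution $v^*$. We shall see that $\theta=\lim_k d^{-k}\ln(1/v^*(k))$ exists in $(0,\infty)$.

A distribution is of *phase type* if it is the law of the absorption time of a finite continuous-time Markov chain. Such laws are weakly dense among all lifetime distributions.

THEOREM 1.3. *Let $F$ be of phase type. There is $\lambda_0=\lambda_0(d,F)$ such that the following hold for each fixed $\lambda\ge\lambda_0$.*

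(a) *For each $k$, $u(k)\to v^*(k)$ in probability. The loads of any fixed set of bins converge jointly to independent random variables with tail probabilities $v^*(k)$.*

(b) *Let $m(n)=(\ln\ln n-\ln\theta)/\ln d$. For each $\varepsilon>0$,*
$$\lfloor m(n)-\varepsilon\rfloor\le M\le\lfloor m(n)+\varepsilon\rfloor\qquad a.a.s.$$

In particular, $v^*$ is unique for these $\lambda$. Neither $v^*$ nor $m(n)$ depends on $F$. The theorems do not cover constant lifetimes, or insensitivity at moderate $\lambda$; see Section 8.

The paper is organized as follows. Section 2 contains preliminary results. In Section 3 we show that the loads are balanced to within $o(\lambda)$, using a Hilbert space version of the Lyapunov method of Levin [10] and Londen [11] for Volterra equations. In Section 4 we reduce $o(\lambda)$ to $O(1)$ by repeated halving. Section 5 proves Theorem 1.1 by a stationary form of the layered induction of [1]; the idea of starting this induction from an exponential tail bound is taken from Talwar and Wieder [13]. Theorem 1.2 is proved in Section 6. In Section 7 we prove Theorem 1.3, by combining an entropy inequality of the kind used in [7, 17] with a summation by parts. We end with some remarks.

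**2. Preliminary results.** Let $G(x)=F((x,\infty))$ for $x\ge0$, so that $\int G=1$. Write $F=f\,dx+F_{\rm s}$ with $F_{\rm s}$ singular, and let $a=\int f>0$. Convolutions are in time: for example, $(G*w)_t=\int_0^\infty G(x)w_{t-x}\,dx$.

Positive constants $c,C$ may change from line to line. They may depend on $d$, $F$ and any fixed tolerances, but not on $n$ or $\lambda$ unless we say so. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $Ce^{-c\ln^2n}$. We use Chernoff bounds, and their maximal versions, without comment.

We run the arrival process over all real times. The total number of balls is then a stationary $M/G/\infty$ queue. It is empty at arbitrarily early times, so all placements are determined, and this gives the equilibrium process. The death times, like the arrival times, form a Poisson process of rate $\lambda n$. Unless stated otherwise, we use the filtration in which *a ball's lifetime is revealed when it arrives*.

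Let $\rho(x,y)=\sum_{j=0}^{d-1}x^jy^{d-1-j}$. A bin $i$ with load $k$ receives balls at rate $\lambda r_t(i)$, where $r_t(i)=\rho(u_t(k),u_t(k+1))$. The $r_t(i)$ have average 1, and
$$d\,u_t(k+1)^{d-1}\le r_t(i)\le d\,u_t(k)^{d-1}.\tag{3}$$
Put $w_t(i)=r_t(i)-1\in[-1,d-1]$.

For $x,y\in\mathbb R^n$, let $\langle x,y\rangle=n^{-1}\sum_ix(i)y(i)$, let $\|\cdot\|$ be the associated norm, and let $\bar y$ be the average of the $y(i)$. With $I_1,\dots,I_d$ independent uniform bins, set
$$\Psi(y)=\bar y-\mathbf E\min_{j\le d}y(I_j).$$
Now $\langle r_t,y\rangle$ is the expected value of $y$ at the bin which the greedy rule would select from $I_1,\dots,I_d$ at time $t$. Hence
$$\langle w_t,y\rangle\ge-\Psi(y),\quad\text{with equality if $y(i)$ is a nondecreasing function of }X_t(i).\tag{4}$$
Also,
$$\Psi(y)\ge\tfrac12\mathbf E|y(I_1)-y(I_2)|\ge\tfrac12\mathbf E|y(I_1)-\bar y|.\tag{5}$$

Call a random set $S$ of bins *$p$-sparse* if $\mathbf{Pr}(J\subseteq S)\le p^{|J|}$ for each set $J$. Then $\mathbf E|S|\le np$, and a union bound gives
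$$\mathbf{Pr}(|S|\ge y)\le2^{-y}\qquad\text{for }y\ge6np.\tag{6}$$
The union of a $p$-sparse and a $q$-sparse set is $(\sqrt p+\sqrt q)$-sparse: sum over the ways of splitting $J$, and use the Cauchy–Schwarz inequality.

A *class* of balls is a measurable set $R$ of pairs (arrival time, lifetime). Let $R_s$ be its section at arrival time $s$, and assume that $|R|=\lambda\int F(R_s)\,ds$ is finite. The number $N_i(R)$ of balls of this class placed in bin $i$ has compensator
$$\Lambda_i(R)=\lambda\int r_s(i)F(R_s)\,ds\le d|R|.$$

LEMMA 2.1. *Let $R_1,R_2,\dots$ be classes and let $x_1,x_2,\dots>0$. The set of bins $i$ such that $|N_i(R_j)-\Lambda_i(R_j)|>x_j$ for some $j$ is $p$-sparse, where*
$$p=2\sum_j\exp\left(-\frac{x_j^2}{4d|R_j|+2x_j}\right).$$

PROOF. For each $i\in J$, choose an index $j=j(i)$ and a sign, and put $\theta_i=\pm x_j/(2d|R_j|+x_j)$. Different bins have no common arrivals, so the exponential supermartingale gives
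$$\mathbf E\exp\sum_{i\in J}\big(\theta_iN_i(R_{j(i)})-(e^{\theta_i}-1)\Lambda_i(R_{j(i)})\big)\le1.$$
Use $e^\theta-1\le\theta+\theta^2$ for $|\theta|\le1$ and Markov's inequality, and sum over the choices. $\square$

The same supermartingale shows that any count $N$ of arrivals, with compensator $\Lambda$, satisfies
$$\mathbf{Pr}(N\ge2\Lambda+y)\le e^{-y}.\tag{7}$$

**3. Balance on the scale of $\lambda$.** Apart from noise, $X_t/\lambda-1$ equals $(G*w)_t$. By (4), the current rates are better suited to the current loads than are the rates used at any other time. The next lemma, which is deterministic, shows that these two facts rule out lasting oscillations.

LEMMA 3.1. *For each $\varepsilon>0$ there are $T,\delta>0$ such that the following holds for every $n\ge1$. Let $w:\mathbb R\to[-1,d-1]^n$ be measurable, let $z=G*w$, and suppose that*
$$\langle w_s,z_s\rangle\le\delta+\min\{0,\langle w_t,z_s\rangle\}\qquad\text{for all }s,t\in[-T,T].\tag{8}$$
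*Then $\|z_0\|+\|(f*w)_0\|\le\varepsilon$.*

PROOF. Suppose not, and take counterexamples with $T\to\infty$ and $\delta\to0$. Let $\mathcal K$ be the space of measurable functions $\mathbb R\to[-1,d-1]$ with the weak-$*$ topology, which is compact and metrizable. Choosing a uniform coordinate turns each counterexample into a law on $\mathcal K$. Pass to a weak limit $P$ of these laws.

The functions $G*w$ are $d$-Lipschitz, so convergence of $w$ in $\mathcal K$ implies locally uniform convergence of $G*w$. Thus (8), integrated against nonnegative test functions of $s$ and $t$, passes to the limit. So do the two norms in the conclusion. Regard $w_t$ now as a bounded measurable function of $t$ with values in $L^2(P)$. It satisfies (8) with $\delta=0$ for almost all $(s,t)\in\mathbb R^2$, and it suffices to show that $w=0$ almost everywhere.

The function $z$ is Lipschitz, with $z'=w-F*w$ almost everywhere. Hence
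$$\Phi(s)=\operatorname*{ess\,sup}_t\,(-\langle w_t,z_s\rangle)$$
is bounded and Lipschitz. By (8), $\Phi(s)=-\langle w_s,z_s\rangle\ge0$ for almost all $s$. For almost every $t$, therefore, the function $s\mapsto\Phi(s)+\langle w_t,z_s\rangle$ is nonnegative and vanishes at $s=t$. It follows that $\Phi'(t)=-\langle w_t,z_t'\rangle$ almost everywhere. Put
$$V(t)=\Phi(t)+\tfrac12\int_0^\infty G(x)\|w_{t-x}\|^2\,dx.$$
Then $V$ is bounded, nonnegative and Lipschitz, and
$$V'(t)=-\tfrac12\int\|w_t-w_{t-x}\|^2\,F(dx).\tag{9}$$

By (9), $\int_{\mathbb R}\|w_t-w_{t-x}\|^2dt$ is finite for $F$-almost all $x$. The real numbers $x$ for which it is finite form a measurable additive group. This group has positive Lebesgue measure, since $a>0$, and so it is $\mathbb R$ by Steinhaus's theorem. Since $w_s-z_s=\int G(x)(w_s-w_{s-x})\,dx$, dominated convergence gives
$$\int_t^{t+1}\|w_s-z_s\|^2\,ds\to0\qquad\text{as }t\to-\infty.$$
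But $\langle w_s,z_s\rangle\le0$, so $\|w_s\|\le\|w_s-z_s\|$. Hence $(G*\|w\|^2)_t$, $\|z_t\|$ and $\Phi(t)$ all tend to 0 as $t\to-\infty$, and so does $V(t)$. As $V$ is nonincreasing and nonnegative, $V=0$, and thus $w=0$. $\square$

We apply this lemma twice, first to the whole system and then to a single bin.

LEMMA 3.2. *For each $\varepsilon>0$ there are $c,\lambda_1>0$ such that, for $\lambda\ge\lambda_1$, there is an $e^{-c\lambda}$-sparse set of "irregular" bins with the following property. W.o.p., every regular bin $i$ satisfies*
$$|X_t(i)-\lambda|\le\varepsilon\lambda\quad\text{and}\quad|(f*w)_t(i)|\le\varepsilon\qquad\text{for all }t\in[-1,0].$$

PROOF. Let $T_1,\delta_1$ be given by Lemma 3.1 for $\varepsilon/2$. Choose $\eta\in(0,1)$ with $2d^2\eta\le\delta_1$, and let $T_2,\delta_2$ be given by Lemma 3.1 for $\eta^2/2$. Put $T=T_1+T_2+1$, and choose $\delta>0$ with $28d^2\delta\le\min\{\delta_1,\delta_2,\eta^2,\varepsilon\}$.

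Cover $[-T,T]$ by a grid of spacing $\delta$. Consider the classes of balls alive at a grid point, arriving in a grid cell, or dying in a grid cell. Call a bin irregular if $|N_i-\Lambda_i|>\delta\lambda$ for one of these classes. By Lemma 2.1, the irregular set is $e^{-c\lambda}$-sparse for large $\lambda$.

Let $Y_t=X_t/\lambda-1$ and $z=G*w$. For the balls alive at time $t$, the compensator is $\lambda(1+z_t(i))$. Thus a regular bin satisfies
$$|Y_t(i)-z_t(i)|\le\delta+2(d+1)\delta+d\delta\le5d\delta\qquad(|t|\le T).\tag{10}$$
W.o.p. at most $\delta n$ bins are irregular, and $\bar Y_t\le3\delta$ for $|t|\le T$. Assume this. Since $\bar z_t=0$ and always $z_t(i)-Y_t(i)\le d$, we have
$$\frac1n\sum_i|Y_t(i)-z_t(i)|=\bar Y_t+\frac2n\sum_i(z_t(i)-Y_t(i))^+\le14d\delta.$$

By (4), $\langle w_s,Y_s\rangle\le\min\{0,\langle w_t,Y_s\rangle\}$. So (8) holds on $[-T,T]$ with error $\delta_2$. Lemma 3.1, translated in time, now gives $n^{-1}\sum_i|Y_s(i)|\le\eta^2$ for $|s|\le T_1+1$. At these times, at most $\eta n$ bins have $|Y_s(i)|\ge\eta$.

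Fix a regular bin $i$ and such a time $s$. By (3), $w_s(i)\le-1+d\eta$ if $Y_s(i)\ge\eta$, and $w_s(i)\ge d-1-d^2\eta$ if $Y_s(i)\le-\eta$. Also, $-1\le Y_s(i)\le d$. In every case,
$$(w_s(i)-b)\,Y_s(i)\le d^2\eta\qquad\text{for all }b\in[-1,d-1].$$
By (10), the scalar function $w(i)$ therefore satisfies (8) on $[-T_1-1,T_1+1]$ with error $\delta_1$. Lemma 3.1 with $n=1$, together with (10), completes the proof. $\square$

**4. Exponential tails.** In this section we use the *fast time* $\tau=\lambda t$, in which a bin receives balls at rate at most $d$. Put
$$x_\tau=X_{\tau/\lambda},\qquad\Delta_\tau=(w-F_{\rm s}*w)_{\tau/\lambda}.$$
In fast time, the compensators of arrivals and deaths grow at rates whose difference is $w-F*w$. For a regular bin this is within $\varepsilon$ of $\Delta$. With $\kappa=a/(2d^2)$, the drift $\Delta$ has three properties.

(D1) $|\Delta_\tau(i)|\le d$ and $\bar\Delta_\tau=0$.

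(D2) If $y(i)$ is a nondecreasing function of $x_\tau(i)$, then $\langle\Delta_\tau,y\rangle\le-a\Psi(y)$.

(D3) If at most $\kappa n$ bins have load at least $x_\tau(i)$, then $\Delta_\tau(i)\le-a/2$. If at most $\kappa n$ bins have load at most $x_\tau(i)$, then $\Delta_\tau(i)\ge a/2$.

Property (D2) follows from (4), since $F_{\rm s}$ has mass $1-a$. For (D1) and (D3), write $\Delta=r-(a+F_{\rm s}*r)$, note that the bracket lies in $[a,d-a]$, and use (3).

LEMMA 4.1. *There are constants $L\ge1$ and $0<\nu<1/2$ with the following property. Let $R>0$, and let $J$ be a set of at least $(1-\nu)n$ bins whose loads at fast time $\tau_0$ lie in an interval of length $R$. Suppose that*
$$\Big|x_\tau(i)-x_{\tau_0}(i)-\int_{\tau_0}^\tau\Delta_s(i)\,ds\Big|\le\nu R\qquad(i\in J,\ \tau_0\le\tau\le\tau_0+LR).$$
*Then at fast time $\tau_0+LR$ the loads in $J$ lie in an interval of length $R/2$.*

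PROOF. We use only (D1)–(D3). So we may rescale and translate both time and load, and assume that $R=1$, $\tau_0=0$ and $\sum_{i\in J}x_0(i)=0$. Put $B=3/\sqrt\kappa$ and $\sigma_1=1/(5B)$. Fix $L\ge4B/a$ with $e^{-aL/(2B)}\le\sigma_1^2/2$. In this proof, $o(1)$ denotes a quantity which tends to 0 with $\nu$, uniformly in everything else.

For $i\in J$ let $y_\tau(i)=x_0(i)+\int_0^\tau\Delta_s(i)\,ds$, and let $V(\tau)=n^{-1}\sum_{i\in J}y_\tau(i)^2$. Thus $V(0)\le1/4$. Let $\tilde x_\tau$ be $x_\tau$ with its coordinates truncated to $[-dL-2,dL+2]$. On $J$ we have $\tilde x_\tau=y_\tau+o(1)$, and by (D1) the average of $\tilde x_\tau$ is $o(1)$. By (D2) and (5),
$$V'(\tau)=2\langle\Delta_\tau,\tilde x_\tau\rangle+o(1)\le-\frac an\sum_{i\in J}|y_\tau(i)|+o(1).\tag{11}$$
In particular, $V\le1$ on $[0,L]$ if $\nu$ is small.

Let $\sigma\in\{1,\sigma_1\}$, and suppose that $V(\tau)\le\sigma^2$. For small $\nu$, Chebyshev's inequality shows that at most $\kappa n$ bins have $|x_\tau(i)|\ge2\sigma/\sqrt\kappa$. So, by (D3), any $|y_\tau(i)|$ which is at least $B\sigma$ is decreasing at rate at least $a/2$.

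Taking $\sigma=1$ gives $|y_\tau(i)|\le B$ on $[0,L]$. Then (11) gives $V'\le-aV/B+o(1)$, and so $V\le\sigma_1^2$ on $[L/2,L]$. Taking $\sigma=\sigma_1$ now gives $|y_L(i)|\le1/5$. Hence $|x_L(i)|\le1/4$ for all $i\in J$. $\square$

LEMMA 4.2. *For every $\lambda\ge1$ there are $Ce^{-cx}$-sparse sets $S_x$, $x\ge0$, such that w.o.p. the following hold. For every $x\ge0$, the bins with $|X_0(i)-\bar X_0|\ge x$ all lie in $S_x$, and there are at most $Cne^{-cx}+\ln^3n$ of them. Also, $n^{-1}\sum_i(X_0(i)-\bar X_0)^2\le C$.*

PROOF. Use Lemma 3.2 with $\varepsilon=\nu/(24L)$, and suppose first that $\lambda\ge\lambda_1$. Let $K$ be a positive integer. Apply Lemma 2.1 to the classes of balls arriving, and of balls dying, in the fast time intervals $(-j,0]$ for $j\ge1$, with tolerances $\varepsilon j+K$. These classes have $|R|=j$, so the resulting set of bins is $Ce^{-cK}$-sparse. Let $J_K$ be the set of regular bins outside it.

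Interpolating between integer times, we see that w.o.p., for all $K$ and all $i\in J_K$,
$$\Big|x_0(i)-x_{-\tau}(i)-\int_{-\tau}^0\Delta_s(i)\,ds\Big|\le3\varepsilon\tau+K'\qquad(0\le\tau\le\lambda),\tag{12}$$
where $K'=2K+2d+2$. If the constants $K_0$ and $\lambda_1$ are large enough, then w.o.p. $|J_K|\ge|J_{K_0}|\ge(1-\nu)n$ for all $K\ge K_0$, by (6).

Let $K\ge K_0$, $\tau_j=2^{-j}\lambda$ and $R_j=\tau_j/(2L)$. At fast time $-\tau_0$ the loads in $J_K$ lie in an interval of length $2\varepsilon\lambda\le R_0$. On $[-\tau_j,-\tau_{j+1}]$, the error in Lemma 4.1 is at most $6\varepsilon\tau_j+2K'$, which is at most $\nu R_j$ while $R_j\ge4K'/\nu$. So we may apply that lemma repeatedly, up to the first $j$ with $R_j<4K'/\nu$. The time remaining is then $O(K)$. By (12), the loads in $J_K$ at time 0 lie in an interval of length $CK$. This interval contains a median $m$ of all the loads, because $|J_K|>n/2$.

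Thus, for $K_0\le K\le\lambda$, the bins with $|X_0(i)-m|>CK$ lie in the complement of $J_K$, which is $Ce^{-cK}$-sparse.

Now suppose that $K>\lambda$ or $\lambda<\lambda_1$. Lemma 2.1, applied to the balls alive at time 0, shows that the set of bins with $X_0(i)>d\lambda+K$ is $Ce^{-cK}$-sparse. W.o.p. $m\le4\lambda$, and then all other bins have $|X_0(i)-m|\le CK$. For $K<K_0$ we may use the set of all bins.

We now have a $Ce^{-cK}$-sparse set for each $K$. By (6), w.o.p. it has at most $Cne^{-cK}+\ln^3n$ elements for each $K\le\lceil\ln^3n\rceil$. Also, w.o.p. it is empty for $K=\lceil\ln^3n\rceil$. Summing over $K$ gives $n^{-1}\sum_i(X_0(i)-m)^2\le C$. Hence $|\bar X_0-m|\le C$, and the lemma follows. $\square$

**5. The maximum load: proof of Theorem 1.1.** Let $U_t(x)$ be the proportion of bins with load at least $\bar X_t+x$, and let $\eta=n^{-1/4}$.

5.1. *Upper bounds.* Lifetimes may be very long, so we cannot wait for all old balls to die. We use stationarity instead.

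LEMMA 5.1. *There are constants $A\ge1$ and $\beta_0>0$ such that, if $x\ge0$, $n^{-2/3}\le\beta\le\beta_0$ and $p=\mathbf{Pr}(U(x)>\beta)$, then:*

(a) $\mathbf{Pr}\big(U(x+1+\eta)>\max\{A\beta^d\ln(1/\beta),\,n^{-2/3}\}\big)\le n^dp+Ce^{-c\ln^2n}$;

(b) $\mathbf{Pr}(U(x+1+\eta)>0)\le C(\beta^d+p)\,n\ln n+Ce^{-c\ln^2n}$.

PROOF. Let $\ell=A_1\ln(1/\beta)=O(\ln n)$, where $A_1$ is a large constant. Call a ball arriving at time $s$ *high* if its bin already has load at least $\bar X_{s-}+x$. High balls arrive at rate $\lambda nU_{s-}(x)^d$. Call a bin *tall* if it is counted by $U_0(x+1+\eta)$.

Suppose first that $\lambda\le\ell$. W.o.p. $\bar X_0\ge\lambda-\eta/2$. Also, w.o.p. no ball alive at time 0 arrived when the average load exceeded $\lambda+\eta/2$, since the expected number of such balls is $\lambda n\mathbf{Pr}(\bar X>\lambda+\eta/2)$. The youngest ball in a tall bin $i$ found at least $X_0(i)-1$ balls there, and so it is high. In this case let $N$ be the number of high balls alive at time 0, and let $S$ be empty.

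Now suppose that $\lambda>\ell$. If $\beta_0$ is small, then Lemma 3.2 applies with $\varepsilon=a/4$. W.o.p. $|\bar X_s-\bar X_0|\le\eta$ throughout $I=[-\ell/\lambda,0]$. If a tall bin received any balls during $I$, then the last of them was high. If it received none, then either fewer than $a\ell/2$ of its balls died during $I$, or its load at the start of $I$ exceeded the average by at least $a\ell/2$. For a regular bin, the compensator of the deaths in $I$ is at least $3a\ell/4$. Hence, by Lemmas 2.1, 3.2 and 4.2, w.o.p. the tall bins which received no ball lie in a $Ce^{-c\ell}$-sparse set $S$. This set is $\beta^d$-sparse if $A_1$ is large. In this case let $N$ be the number of high balls arriving during $I$.

In both cases there are w.o.p. at most $N+|S|$ tall bins. The compensator of $N$ is at most $n\ell\int U_s(x)^d\,\sigma(ds)$, where $\sigma$ is a deterministic probability measure: it has density $G(-s)$ on $s\le0$ in the first case, and is uniform on $I$ in the second. Taking the expectation of $N+|S|$ gives (b).

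By stationarity and Markov's inequality, $\sigma\{s:U_s(x)>\beta\}\le\beta^d$ except with probability at most $p\beta^{-d}\le n^dp$. The compensator is then at most $2n\ell\beta^d$, and (a) follows from (6) and (7). $\square$

LEMMA 5.2. *There is a constant $b_*$ with the following property. Let $b\ge b_*$ and $\varepsilon>0$ be constants, and put $b'=b-2\ln b$. Let $x\ge0$, and suppose that $U(x)\le e^{-b}$ w.o.p. Then, for each fixed $j\ge0$,*
$$U(x+j+j\eta)\le\exp(-b'd^j)\qquad w.o.p.$$
*If $j$ is the least integer with $b'd^j\ge(1+\varepsilon)\ln n$, then $U(x+j+j\eta)=0$ a.a.s.*

PROOF. Let $b_0=b$ and $b_{j+1}=db_j-\ln(Ab_j)$. If $b_*$ is large, induction gives
$$b\ge d^{-j}b_j\ge b-\sum_{i\ge0}d^{-i-1}\ln(Abd^i)\ge b'.$$
Apply Lemma 5.1(a) successively with $\beta_j=\max\{e^{-b_j},n^{-2/3}\}$. Over $O(\ln\ln n)$ steps, the failure probability is multiplied by only $n^{O(\ln\ln n)}$. So $U(x+j+j\eta)\le\beta_j$ w.o.p. throughout this range. For the last step use Lemma 5.1(b), noting that $n\beta_{j-1}^d\le n^{-\varepsilon}+n^{-1/3}$. $\square$

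5.2. *Lower bounds.* Fix $s_0\in(0,1/8]$ with $G(s_0)\ge1/2$. For $t\le0$, the *lasting load* of a bin at time $t$ is the number of its balls which will still be alive at time 0. It is adapted to our filtration, and nondecreasing in $t$.

LEMMA 5.3. *There is a constant $C_1$ with the following property. Let $b>0$ and $0<\varepsilon<1$ be constants, and let $k$ be an integer determined at time $-s_0/\lambda$. Suppose that a.a.s. at least $e^{-b}n$ bins have lasting load at least $k$ at that time. If $j\ge0$ and $(b+C_1)d^j\le(1-\varepsilon)\ln n$, then $M_0\ge k+j$ a.a.s.*

PROOF. Let $\beta_0=e^{-b}$ and $\beta_{i+1}=s_02^{-i-3}(\beta_i/2)^d$. Then $\ln(1/\beta_i)\le(b+C_1)d^i$ for a suitable $C_1$, and so $n\beta_i\ge n^\varepsilon$ for $i\le j$. Divide $[-s_0/\lambda,0)$ into consecutive stages $i=0,1,\dots$ of lengths $s_02^{-i-1}/\lambda$.

Suppose that stage $i<j$ starts with at least $\beta_in$ bins of lasting load at least $k+i$. Until $\beta_{i+1}n$ bins have lasting load at least $k+i+1$, there are at least $\beta_in/2$ with lasting load exactly $k+i$. A ball which samples only such bins, and survives to time 0, raises one of them to $k+i+1$. These balls arrive at rate at least $\frac12\lambda n(\beta_i/2)^d$. So the stage fails to produce $\beta_{i+1}n$ bins at the next level with probability at most
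$$\mathbf{Pr}(\mathrm{Po}(2n\beta_{i+1})<n\beta_{i+1})\le e^{-n^\varepsilon/4}.$$
Now sum over $i<j$. $\square$

5.3. *Completing the proof.* By Lemma 4.2, there is a constant $x$ with $U(x)\le e^{-b_*}$ w.o.p. Lemma 5.2 then gives the upper bound in Theorem 1.1.

By Lemma 4.2 again, w.o.p. at least $3n/4$ bins have load within a constant of the average at time $-s_0/\lambda$. W.o.p. there are at most $n/4$ deaths and at most $n/4$ arrivals in $[-s_0/\lambda,0]$. So Lemma 5.3 applies with $b=\ln2$ and $k=\bar X_0-O(1)$, and gives the lower bound. This proves Theorem 1.1.

**6. The load profile: proof of Theorem 1.2.** Lemmas 4.2 and 5.2 also control limits of load profiles. Suppose that $n\to\infty$ and that, after an integer shift, $(u,\bar X)$ converges in law to $(v,m)$, coordinatewise. Then almost surely $v$ is the tail sequence of a distribution with mean $m$, and
$$v(k)\le C\exp(-cd^{k-m})\quad(k\ge m),\qquad1-v(k)\le Ce^{-11\alpha(m-k)}\quad(k\le m).\tag{13}$$
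Here $C$, $c$ and $\alpha\in(0,1/4]$ depend only on $d$ and $F$. Define
$$W(k)=\begin{cases}d^{k-m},&k\ge m,\\ e^{\alpha(m-k)},&k<m,\end{cases}\qquad\qquad\|y\|_W=\sum_kW(k)|y(k)|.$$
Under any distribution satisfying (13), the mean of $W^{10}$ is at most a constant.

LEMMA 6.1. *Let $K\ge1$. Consider a birth-and-death chain whose birth rates $q_\tau(k)\in[0,d]$ may depend on time, and satisfy*
$$q_\tau(k)\le1/(4d)\quad(k\ge m+K),\qquad q_\tau(k)\ge3/2\quad(k\le m-K).$$
*Suppose that either* (i) *the state space is $\mathbb Z$ and the death rate is 1; or* (ii) *$m=\lambda$ is sufficiently large, the state space is $\{k\ge k_0\}$ with $k_0\in\{0,1\}$, and the death rate is $(k-k_0)/\lambda$. Then its transition matrices satisfy*
$$\|yP_{\sigma,\tau}\|_W\le Ce^{-c(\tau-\sigma)}\|y\|_W\qquad\text{whenever }\sum_ky(k)=0.$$
*The constants depend only on $d$, $\alpha$ and $K$.*

PROOF. We use Harris's theorem in the following form, due to Hairer and Mattingly [8]. Let a Markov kernel $P$ satisfy $PW\le\gamma W+B$ with $\gamma<1$. Suppose that, for some $R>2B/(1-\gamma)$, the measures $P(k,\cdot)$ with $W(k)\le R$ all dominate one measure of mass $p>0$. Then there are $\beta>0$ and $\gamma'<1$, depending only on $\gamma,B,R,p$, such that $\|yP\|_{1+\beta W}\le\gamma'\|y\|_{1+\beta W}$ for all $y$ with sum zero.

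Let $Q_\tau$ be the generator. For $k\ge m+K$ the death rate is at least $1/2$, and so $Q_\tau W\le-W/8$. For $k\le m-K$ it is at most 1, and so
$$Q_\tau W\le(e^\alpha-1)(1-\tfrac32e^{-\alpha})W\le-cW.$$
Thus $Q_\tau W\le-cW+C$ everywhere. This gives the first condition for $P_{\tau,\tau+1}$, and also bounds the growth of the norm over shorter intervals.

From any state with $W(k)\le R$, there is probability bounded away from zero that in unit time the chain has no births and descends exactly to the lowest such state. This gives the second condition. Now iterate, and note that the weights $W$ and $1+\beta W$ are equivalent. $\square$

We turn to Theorem 1.2. Let $h=f/G$ be the hazard rate, and let $B_t(i)$ be the sum of $h$ over the ages of the balls in bin $i$. In the filtration which reveals deaths only when they occur, $B_t(i)$ is the death rate in that bin. We claim that
$$\mathbf E|B_t(i)/\lambda-1|\to0.\tag{14}$$

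Indeed, in our original filtration, $B_t(i)$ is a sum over arrivals with compensator $\lambda(f*r)_t(i)$. For the terms with $h\le H$, the compensated sum has variance at most $d\lambda H$. For the other terms, it has expected absolute value at most $2d\lambda\int f\mathbf 1_{h>H}$. Let $n\to\infty$ and then $H\to\infty$. By Lemma 3.2, the bounded variable $(f*r)_t(i)$ tends to 1 in probability, and (14) follows.

Fix $T$, and consider the fast time interval $[-T,0]$. Shift all loads by the integer part of the average load at its start. The average changes by $o(1)$ in probability during the interval.

In the filtration which hides future deaths, $u(k)$ increases by $1/n$ at fast rate $n(u(k-1)^d-u(k)^d)$. It decreases by $1/n$ at fast rate $\lambda^{-1}\sum B(i)$, the sum being over the bins with load $k$. Its martingale part has variance $O(T/n)$. Hence, by (14), the shifted profiles are tight as processes, and any weak limit $(v_\tau)$ solves
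$$v_\tau'(k)=v_\tau(k-1)^d-v_\tau(k)^d-v_\tau(k)+v_\tau(k+1),\qquad k\in\mathbb Z.\tag{15}$$
Let $m$ be the limit of the shifted average. For rational $\tau$, and so for all $\tau$, the profile $v_\tau$ satisfies (13) and has mean $m$.

Since $g_m(k+1)=g_m(k)^d$, the sequence $g_m$ is a constant solution of (15). The difference $y_\tau=v_\tau-g_m$ has sum zero, and $\|y_\tau\|_W\le C$. It solves the forward equation of the chain with birth rates $\rho(v_\tau(k),g_m(k))$ and death rate 1. Lemma 6.1 gives $\|y_0\|_W\le Ce^{-cT}$. Coordinatewise convergence to the tail sequence of a distribution is uniform, and $T$ is arbitrary. This proves Theorem 1.2.

**7. Insensitivity: proof of Theorem 1.3.** From now on $F$ is of phase type, $\lambda$ is large and fixed, and $W$ is defined with $m=\lambda$. The constants implicit in "w.o.p." may now depend on $\lambda$. Displayed constants do so only when written as $C_\lambda$.

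7.1. *The fixed point.* Put $p^*(k)=v^*(k)-v^*(k+1)$ and $r^*(k)=\rho(v^*(k),v^*(k+1))$. Equation (2) says that $(k+1)p^*(k+1)=\lambda r^*(k)p^*(k)$, and so all the $p^*(k)$ are positive.

Let $Y,Y_1,\dots,Y_d$ be independent with law $p^*$. Summing (2) with weights 1 and $k-1$ gives
$$\mathbf EY=\lambda,\qquad\lambda\,\mathbf E\min_jY_j=\mathbf E[Y(Y-1)]\ge\lambda^2-\lambda.$$
As in (5), it follows that $\mathbf E(Y-\lambda)^+=\mathbf E(\lambda-Y)^+\le1$. In particular, $v^*(k)\ge1/2$ for $k\le\lambda-1$, and $v^*(k)\le1/2$ for $k\ge\lambda+2$.

Summing (2) from $k+1$ onwards gives
$$\lambda v^*(k)^d=(k+1)v^*(k+1)+\sum_{j\ge k+2}v^*(j).$$
Hence $v^*(k+1)\le v^*(k)^d$ for $k\ge\lambda-1$. For $k\ge\lambda-2$ the last sum is therefore at most $4v^*(k+1)$, and so $v^*(k+1)\ge\lambda v^*(k)^d/(k+5)$. These two recurrences show that $\theta$ exists in $(0,\infty)$, and that
$$\ln(1/v^*(k))\le CW(k)\qquad(k\ge0).\tag{16}$$

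7.2. *The mean-field equation.* Let a ball start in phase $j$ with probability $\pi_j$, move from phase $j$ to phase $l$ at rate $\gamma_{jl}$, and die from phase $j$ at rate $h_j$. Let $\omega_j$ be its expected time in phase $j$. We may assume that each $\omega_j>0$. Note that $\sum_j\omega_j=\sum_j\omega_jh_j=1$.

The state of a bin is the vector $\xi$ of its numbers of balls in the different phases. Its load is $|\xi|=\sum_j\xi_j$, and
$$Z(\xi)=\sum_j(h_j-1)\xi_j$$
is the amount by which its death rate exceeds the rate for exponential lifetimes. Write $e_j$ for the $j$th unit vector.

Given a distribution $\mu_t$ on states, let $p_t$ and $v_t$ be the law and the tail sequence of $|\xi|$. We now index rates by load, putting $r_t(k)=\rho(v_t(k),v_t(k+1))$. Let $q_t(\xi,\xi')$ be the transition rates under which each ball moves and dies as above, and $\xi\to\xi+e_j$ at rate $\lambda r_t(|\xi|)\pi_j$. The *mean-field equation* is the forward equation for $\mu_t$ with these rates.

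Let $q^*$ denote the rates with $r^*$ in place of $r_t$. Let $\Pi$ be the distribution under which $|\xi|$ has law $p^*$, and the balls have independent phases with law $\omega$. Then
$$(\xi_j+1)\Pi(\xi+e_j)=\lambda r^*(|\xi|)\,\omega_j\,\Pi(\xi).\tag{17}$$
This is a classical product form (see [9]), and it is invariant for $q^*$. To check this, let $g$ be bounded and write $g_0=g(\xi)$, $g_j=g(\xi+e_j)$. By (17), the mean under $\Pi$ of the generator applied to $g$ is
$$\sum_\xi\lambda r^*(|\xi|)\Pi(\xi)\Big[\sum_j\pi_j(g_j-g_0)+\sum_{j,l}\omega_j\gamma_{jl}(g_l-g_j)+\sum_j\omega_jh_j(g_0-g_j)\Big].$$
The bracket is the expected total increment over the life of one ball, which is zero.

Call a solution $(\mu_t)_{t\in\mathbb R}$ of the mean-field equation *$\varepsilon$-admissible* if, for all $t$, the sequence $v_t$ satisfies (13) with $m=\lambda$, and
$$\sum_\xi\mu_t(\xi)\xi_j=\lambda\omega_j\quad\text{for each }j,\qquad\mu_t(|Z|>\varepsilon\lambda)\le\varepsilon.\tag{18}$$

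LEMMA 7.1. *There is $\varepsilon>0$ such that, for all sufficiently large $\lambda$, every $\varepsilon$-admissible solution has $\mu_t=\Pi$ for all $t$.*

PROOF. Let $\varphi_t=\mu_t/\Pi$ and $y_t=v_t-v^*$, and let
$$\mathcal E(g)=\tfrac12\sum_{\xi,\xi'}\Pi(\xi)q^*(\xi,\xi')(g(\xi')-g(\xi))^2.$$
We consider the entropy $H(t)=\sum_\xi\mu_t(\xi)\ln\varphi_t(\xi)$, the dissipation $D(t)=\mathcal E(\sqrt{\varphi_t})$, and the cost
$$\Gamma(t)=\lambda\sum_kp_t(k)\Big[r_t(k)\ln\frac{r_t(k)}{r^*(k)}-r_t(k)+r^*(k)\Big].$$
We also need the error in the death rate at load $k$, which is
$$\zeta_t(k)=\sum_{|\xi|=k}\mu_t(\xi)Z(\xi).$$
By (18), both $y_t$ and $\zeta_t$ have sum zero, and both vanish at $k=0$. By (16) and (17), $\ln(1/\Pi(\xi))\le C_\lambda d^{|\xi|}$. So $H$ is bounded, by (13).

We shall bound $D$ in terms of $\Gamma$, then $\Gamma$ in terms of $y$, then $y$ in terms of $\zeta$, and finally $\zeta$ in terms of $D$. The last step gains a small factor.

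*Step* 1. For $s<t$,
$$\int_s^tD\le\tfrac12H(s)+\int_s^t\Gamma.\tag{19}$$

To see this, fix $R>1$ and write $[x]$ for $x$ truncated to the interval from $1/R$ to $R$. Let $g=\sqrt{[\varphi_t]}$, $\psi(x)=\int_1^x\ln[z]\,dz$ and $H_R(t)=\sum_\xi\Pi(\xi)\psi(\varphi_t(\xi))$. Then $0\le H_R\le H$. The mean jump rate is bounded, so we may differentiate term by term:
$$\tfrac12H_R'(t)=\sum_{\xi,\xi'}\mu_t(\xi)q_t(\xi,\xi')\ln\frac{g(\xi')}{g(\xi)}.$$
The inequality $q\ln x\le q^*(x-1)+q\ln(q/q^*)-q+q^*$ bounds this by
$$\sum_{\xi,\xi'}\Pi(\xi)q^*(\xi,\xi')\frac{\varphi_t(\xi)}{g(\xi)}\big(g(\xi')-g(\xi)\big)+\Gamma(t).$$
Now $\varphi_t/g>g$ only where $g=\sqrt R$, and $\varphi_t/g<g$ only where $g=1/\sqrt R$. So replacing $\varphi_t/g$ by $g$ cannot decrease the sum. By the invariance of $\Pi$, the sum then equals $-\mathcal E(g)$. Integrate, let $R\to\infty$, and use Fatou's lemma to obtain (19).

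*Step* 2. We have
$$\Gamma(t)\le C\lambda\|y_t\|_W^2.\tag{20}$$

Fix $k$, and write $r=r_t(k)$, $r^*=r^*(k)$ and $V=\max\{v_t(k),v^*(k)\}$. The bracket in the definition of $\Gamma$ is at most
$$C\big(1+\ln^+(r/r^*)\big)\frac{(r-r^*)^2}{\max\{r,r^*\}}.$$
Here $\max\{r,r^*\}\ge V^{d-1}$ and $|r-r^*|\le d^2V^{d-2}(|y_t(k)|+|y_t(k+1)|)$. Also, $p_t(k)\le V$, and $\ln^+(r/r^*)\le CW(k)$ by (16). So the $k$th term of the sum is at most $CW(k)(|y_t(k)|+|y_t(k+1)|)^2$, and (20) follows.

*Step* 3. We have
$$\|y_t\|_W^2\le\frac C\lambda\int_{-\infty}^te^{-c\lambda(t-s)}\|\zeta_s\|_W^2\,ds.\tag{21}$$

Indeed, the mean-field equation gives
$$v_t'(k)=\lambda(v_t(k-1)^d-v_t(k)^d)-kp_t(k)-\zeta_t(k).$$
Subtracting (2), we find that $y_t'=\lambda y_tQ_t-y_t-\zeta_t$. Here $Q_t$ is the generator on $\{k\ge1\}$ with birth rates $\rho(v_t(k),v^*(k))$ and death rates $(k-1)/\lambda$. By (13) and Section 7.1, Lemma 6.1 applies with $K$ independent of $\lambda$. The norms $\|y_t\|_W$ and $\|\zeta_t\|_W$ are bounded in $t$, so variation of constants from time $-\infty$ gives
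$$\|y_t\|_W\le C\int_{-\infty}^te^{-c\lambda(t-s)}\|\zeta_s\|_W\,ds.$$
The Cauchy–Schwarz inequality yields (21).

*Step* 4. For $\varepsilon\le1$,
$$\|\zeta_t\|_W^2\le C(\sqrt\varepsilon+\lambda^{-2})\,\lambda D(t).\tag{22}$$

We drop $t$ from the notation. Let $J(k)=(k+1)\zeta(k+1)-\lambda r^*(k)\zeta(k)$ for $k\ge0$, and $J(-1)=0$. Let $Q^*$ be the generator on $\{k\ge0\}$ with birth rates $r^*(k)$ and death rates $k/\lambda$, and let $P^*_\tau$ be its semigroup. Then $\lambda(\zeta Q^*)(k)=J(k)-J(k-1)$. Since $\zeta$ has sum zero, Lemma 6.1 shows that $\zeta=-\int_0^\infty\zeta Q^*P_\tau^*\,d\tau$, and hence that
$$\|\zeta\|_W\le C\|J\|_W/\lambda.\tag{23}$$

Observe that $\sum_j\omega_jZ(\xi+e_j)=Z(\xi)$. Together with (17), this gives the summation by parts
$$J(k)=\sum_{|\xi|=k}\lambda r^*(k)\Pi(\xi)\sum_j\omega_j\big(\varphi(\xi+e_j)-\varphi(\xi)\big)Z(\xi+e_j).$$
Factor the difference as a difference of squares. By the Cauchy–Schwarz inequality and (17),
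$$\|J\|_W^2\le C\,I\sum_\xi\mu(\xi)W(|\xi|)^2(\lambda+|\xi|)(Z(\xi)^2+1),\tag{24}$$
where, with $g_0=\sqrt{\varphi(\xi)}$ and $g_j=\sqrt{\varphi(\xi+e_j)}$,
$$I=\sum_\xi\lambda r^*(|\xi|)\Pi(\xi)\sum_j\omega_j(g_j-g_0)^2.$$
On the other hand, keeping only the phase changes and deaths in $\mathcal E$, we have
$$2D\ge\sum_\xi\lambda r^*(|\xi|)\Pi(\xi)\Big[\sum_{j,l}\omega_j\gamma_{jl}(g_j-g_l)^2+\sum_j\omega_jh_j(g_j-g_0)^2\Big].$$
From each phase there is a path of positive rates leading to death. Summing differences along these paths shows that $I\le CD$.

Finally, both $\lambda+|\xi|$ and $|Z(\xi)|$ are at most $C\lambda W(|\xi|)$. Split the sum in (24) according to whether $|Z|\le\varepsilon\lambda$. By (18), the Cauchy–Schwarz inequality and the bound on the mean of $W^{10}$, this sum is at most $C\lambda^3(\varepsilon^2+\lambda^{-2}+\sqrt\varepsilon)$. Now (22) follows from (23) and (24).

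*Step* 5. If $\varepsilon$ is small and $\lambda$ is large, then (20)–(22) give
$$\Gamma(t)\le\tfrac12\int_{-\infty}^tc\lambda e^{-c\lambda(t-x)}D(x)\,dx.$$
By (19) and (20), the integrals of $D$ over unit intervals are uniformly bounded. So we may substitute into (19) and rearrange, obtaining
$$\int_s^tD\le H(s)+\int_{-\infty}^se^{-c\lambda(s-x)}D(x)\,dx.\tag{25}$$
The right-hand side is bounded, and so $D$ is integrable over $\mathbb R$. Hence the last integral tends to 0 as $s\to-\infty$.

Choose $s_j\to-\infty$ with $D(s_j)\to0$. The measures $\mu_{s_j}$ are tight. Any limit has constant density with respect to $\Pi$, by irreducibility, and so $\mu_{s_j}\to\Pi$. By (13), the tails of the series $\sum\mu_{s_j}\ln(1/\Pi)$ are uniformly small, and it follows that $H(s_j)\to0$. Now (25) shows that $D=0$ almost everywhere. Thus $\mu_t=\Pi$ for almost all $t$, and by continuity for all $t$. $\square$

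7.3. *Completing the proof.* Let $\mu_t^{(n)}(\xi)$ be the proportion of the $n$ bins which are in state $\xi$ at time $t$.

LEMMA 7.2. *If $\lambda$ is sufficiently large then, for each state $\xi$ and each $\delta>0$, w.o.p. $|\mu_0^{(n)}(\xi)-\Pi(\xi)|\le\delta$.*

PROOF. Take $\varepsilon$ from Lemma 7.1. We first check that, at any fixed time, each inequality or equality in (13) and (18) holds for $\mu_t^{(n)}$ w.o.p., to within any fixed tolerance.

For (13), this follows from Lemmas 4.2 and 5.2. For the first part of (18), note that the total number of balls in phase $j$ is Poisson with mean $\lambda\omega_jn$.

For the second part, observe that Lemma 2.1 and its proof are unchanged if each ball is marked with its whole trajectory through the phases. Apply it to the classes of balls in phase $j$ at time $t$, with tolerance $\varepsilon'\lambda$. For bin $i$, the sum of their compensators with weights $h_j$ is $\lambda(f*r)_t(i)$. Together with Lemma 3.2, this shows that w.o.p. $|Z|\le C\varepsilon'\lambda$ outside a $Ce^{-c\lambda}$-sparse set of bins, where the first constant does not depend on $\varepsilon'$. Choose $\varepsilon'$ small and then $\lambda$ large, and use (6).

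Lemma 4.2 also shows that $\sum_\xi\mu_t^{(n)}(\xi)|\xi|^2\le C_\lambda$ w.o.p. Further, each coordinate of $\mu^{(n)}$ satisfies the integrated mean-field equation up to a martingale, in the filtration which reveals phases as they occur. This martingale has jumps of size $1/n$ at rate $O(n)$. On any fixed time interval it is therefore w.o.p. smaller than any fixed tolerance.

Taking rational times, intervals $[-T,T]$ with $T$ an integer, and tolerances $1/j$, we obtain a countable list of conditions, each of which holds w.o.p. Suppose that each finite sublist were satisfied by some path with $|\mu_0(\xi)-\Pi(\xi)|>\delta$. The drift of each coordinate is a continuous function of finitely many coordinates. So the Arzelà–Ascoli theorem and a diagonal argument would give a limit solving the mean-field equation on $\mathbb R$. The second moment bound preserves the means in (18), and continuity with (13) extends the conditions from rational times to all times. The limit would thus be $\varepsilon$-admissible with $\mu_0\ne\Pi$, contrary to Lemma 7.1. Hence some finite sublist implies the conclusion. $\square$

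Lemma 7.2 shows that, for each $k$, w.o.p. $u(k)$ is within any fixed distance of $v^*(k)$. The bins are exchangeable, so the loads of a fixed number of them form a sample without replacement from the empirical distribution. This proves part (a) of Theorem 1.3.

For part (b), fix a large integer $k$ and put $x=k-\lambda-1/2$. W.o.p. $u(k)\le2v^*(k)$ and $|\bar X-\lambda|\le1/8$. On this event $U(x+j+j\eta)=u(k+j)$ for $j=O(\ln\ln n)$, once $n$ is large. Apply Lemma 5.2 with $e^{-b}=2v^*(k)$. As $k\to\infty$ we have $b'/d^k\to\theta$. Choosing $k$ large in terms of $\varepsilon$, we conclude that $M\le\lfloor m(n)+\varepsilon\rfloor$ a.a.s.

In the other direction, a.a.s. at least $v^*(k)n/2$ bins have load at least $k$ at time $-s_0/\lambda$. Select $k$ balls in each of them. Given the phases at that time, the selected balls of a bin all survive to time 0 with probability at least $e^{-k\max_jh_j}$, independently for different bins. So Lemma 5.3 applies with $e^{-b}=\frac14v^*(k)e^{-k\max_jh_j}$. Again $(b+C_1)/d^k\to\theta$ as $k\to\infty$, and so $M\ge\lfloor m(n)-\varepsilon\rfloor$ a.a.s. This completes the proof of Theorem 1.3.

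**8. Concluding remarks.** We have seen that the greedy rule keeps the maximum load within $\ln\ln n/\ln d+O(1)$ of the average at all arrival rates $\lambda\ge1$, provided that the lifetime distribution is not purely singular. Lemma 4.2 shows also that a.a.s. the minimum load is within $O(\ln n)$ of the average. We close with three limitations.

(a) We have not settled the case of constant lifetimes. There the deaths repeat the arrivals exactly, and every 1-periodic function $w$ with mean zero satisfies $G*w=0$. Thus balanced loads no longer force steady death rates, and the restoring drift in (D2) and (D3) is lost. Does Theorem 1.1 still hold?

(b) We do not know whether Theorem 1.3 holds for all $\lambda>0$, or for all lifetime densities when $\lambda$ is large. The main use of the phase-type assumption is in the inequality $I\le CD$ in Step 4. Unlimited capacity also matters, since it fixes the means in (18), and our results make no claim about the loss model of [15].

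(c) Lemma 3.1 is proved by compactness, so the constants $C(d,F)$ and $\lambda_0(d,F)$ are not explicit. It would be interesting to know how the best constants behave as $F$ approaches a point mass.
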